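\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EM}{\textnormal{\textsc{Em}}}
\newcommand{\pshort}{\textnormal{\textsc{Pshort}}}
\newcommand{\local}{\textnormal{\textsc{Local}}}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\Nb}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\title{On Local Search for Exact Matching in Dense Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Exact Matching problem asks whether a graph with red and blue edges has a perfect matching with a prescribed number of red edges. El Maalouly, Haslebacher and Wulf proved that on graphs with their path-shortening property $\pshort(t)$, a deterministic local search of radius $O(t^{12})$ solves the problem in time $n^{O(t^{12})}$. We give a short, self-contained proof of this theorem. It replaces their intermediate graph properties and nested case distinctions by one extremal choice and one summation, and it works already for radius $O(t^4)$. One more paragraph lowers the radius to $O(t^3)$, and an example shows that it cannot be $o(t^2)$.
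\end{abstract}

\section{Introduction}

Can every efficient randomized algorithm be replaced by an efficient deterministic one? A standard test case for this question is the \emph{Exact Matching problem} (\EM): decide whether a graph with red and blue edges has a perfect matching in which exactly $k$ edges are red. This paper revisits a theorem that derandomizes \EM\ on many classes of dense graphs at once.

\paragraph*{History of Exact Matching}
Papadimitriou and Yannakakis~\cite{PY} posed the problem in 1982. Five years later, Mulmuley, Vazirani and Vazirani~\cite{MVV} found a randomized polynomial-time algorithm, and Karzanov~\cite{Kar} settled complete and complete bipartite graphs deterministically.

\paragraph*{Recent progress}
El Maalouly and Steiner~\cite{ES} gave deterministic polynomial-time algorithms for bounded independence number and bounded bipartite independence number. Fixed-parameter algorithms followed~\cite{ESW,MY}, and Wang's thesis~\cite{Wang} surveys the combinatorial techniques. El Maalouly, Haslebacher and Wulf~\cite{EHW} found a more general sufficient condition, the \emph{path-shortening property} $\pshort(t)$. Their main theorem says that under this condition a local search of radius $O(t^{12})$ never gets stuck on a yes-instance. It covers complete multipartite graphs, graphs of bounded neighborhood diversity and dense random graphs, among others. We know of no other proof of it.

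Two preprints from 2026 take algebraic routes. Du~\cite{Du} announces a polynomial-time algorithm for bipartite graphs, and Goel~\cite{Goel} derives the time bound $2^{n^{o(1)}}$ for general graphs from recent lower bounds for the permanent. Neither result contains the local search theorem, and we use neither.

\paragraph*{Our contribution}
We give a simpler proof of the main theorem of~\cite{EHW}, with the same hypothesis, the same algorithm and a smaller radius. The original proof passes through a local modifier property and its dual, a four-part lemma on good paths, a three-level case distinction on the cycles of a symmetric difference, and a two-part locality lemma. Two changes make these steps unnecessary.
\begin{itemize}
\item We bound the number of red edges on a piece of the symmetric difference by an \emph{affine function of its weight}. Such bounds can be added over all pieces of all cycles, and then only the total weight matters. Heavy cycles, numerous cycles and long cycles need no separate treatment.
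\item Among \emph{all} matchings that improve on the current one, we choose one that shares the most edges with it. This removes the separate argument that the attainable numbers of red edges have no large gaps.
\end{itemize}
The basic tools come from earlier work. The weight function, the enumeration of one color class, and the plan of contradicting minimality by shortcuts of total weight zero appear in~\cite{ES}. Our modifiers are adapted from~\cite{EHW}. Our staircases are special critical sets in the sense of~\cite{EHW}, which are found there, too, from record lows or repeated values of a prefix sum. The exchange of colors and the zero-sum lemma are also used in~\cite{EHW}. We prove all that we need of these tools. The only result we assume is Edmonds' matching algorithm.

\paragraph*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} presents the algorithm, the theorem and a lower bound on the radius. Section~\ref{sec:proof} contains the complete proof. Appendix~\ref{app:cubic}, on which that proof does not depend, gives the cubic bound.

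\section{Preliminaries and Problem Definition}\label{sec:prelim}

Let $G$ be a simple undirected graph with $n$ vertices and $m$ edges, each edge being red or blue. We treat paths and cycles as edge sets. For an edge set $F$, let $R(F)$ and $B(F)$ be its sets of red and blue edges, and let $r(F)$ and $b(F)$ be their sizes. We write PM for perfect matching.
\begin{quote}
\textbf{Problem} \EM\\
\textbf{Input:} A graph $G$ with red and blue edges, and an integer $k\ge0$.\\
\textbf{Question:} Does some PM $M$ of $G$ satisfy $r(M)=k$?
\end{quote}
A path or cycle is \emph{$M$-alternating} if its edges lie alternately inside and outside $M$. The symmetric difference $M\symdif N$ of two PMs consists of vertex-disjoint cycles that alternate between $M$ and $N$. Edmonds' algorithm~\cite{Edm} finds, in deterministic polynomial time, a PM with the fewest red edges, or reports that there is no PM.

\section{Local Search}\label{sec:local}

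The definitions and the algorithm in this section are those of~\cite{EHW}.

\begin{definition}
For PMs $M$ and $N$, put $\dist(M,N):=\min\{r(M\symdif N),\,b(M\symdif N)\}$. Let $\Nb_s(M)$ be the set of PMs $N$ with $\dist(M,N)\le s$.
\end{definition}

\begin{lemma}[\cite{ES,EHW}]\label{lem:enumerate}
Given a PM $M$ and an integer $s\ge1$, one can compute in time $n^{O(s)}$ a subset of $\Nb_s(M)$ on which $r$ takes every value that it takes on $\Nb_s(M)$.
\end{lemma}
\begin{proof}
At most $(m+1)^s$ red matchings $X$ satisfy $|X\symdif R(M)|\le s$. Use Edmonds' algorithm to extend each of them to a PM by blue edges, if possible. Then do the same with the colors exchanged. All PMs found lie in $\Nb_s(M)$. If $N\in\Nb_s(M)$, then $R(N)$ or $B(N)$ occurs as some $X$ and is extended. The extension has $r(N)$ red edges, because every PM has $n/2$ edges.
\end{proof}

\begin{quote}
\textbf{Algorithm} $\local(s)$
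\begin{enumerate}
\item Compute a PM $M$ with the fewest red edges. If $G$ has no PM, answer ``no''.
\item While $r(M)\ne k$, use Lemma~\ref{lem:enumerate} to look for $N\in\Nb_s(M)$ with $r(M)<r(N)\le k$. If there is one, replace $M$ by it. Otherwise answer ``no''.
\item Return $M$.
\end{enumerate}
\end{quote}
We call $s$ the \emph{radius}. As $r(M)$ can increase at most $n/2$ times, the running time is $n^{O(s)}$.

\subsection{A Sufficient Condition for Local Search}

\begin{definition}
Let $t\ge2$ be an integer. A graph $G$ has the \emph{path-shortening property} $\pshort(t)$ if the following holds for every PM $M$ and every $M$-alternating path $P$. Whenever $\{a_1,b_1\},\dots,\{a_t,b_t\}$ are edges of $P\cap M$ whose ends occur on $P$ in the order $a_1,b_1,\dots,a_t,b_t$, the graph $G$ contains
\begin{itemize}
\item an edge $\{a_i,b_j\}$ with $i<j$, or
\item two edges $\{a_{i_1},a_{i_3}\}$ and $\{b_{i_2},b_{i_4}\}$ with $i_1<i_2<i_3<i_4$.
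\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ have the property $\pshort(t)$, and let $s\ge64t^4$. Then for every red-blue coloring of $G$ and every $k$, the deterministic algorithm $\local(s)$ solves \EM\ in time $n^{O(s)}$.
\end{theorem}

The main theorem of~\cite{EHW} is the case $s=10^5\,2^{12}\,t^{12}$. The choice $s=64t^4$ gives time $n^{O(t^4)}$. We prove the theorem in Section~\ref{sec:proof}.

\subsection{Limitation of Local Search}

No analysis of $\local(s)$ that allows arbitrary improving steps can give a subquadratic radius.

\begin{proposition}\label{prop:lower}
Let $t\ge5$ be odd and $s<(t-1)(t-2)-1$. There is a yes-instance on a graph with the property $\pshort(t)$ on which some run of $\local(s)$ answers ``no''.
\end{proposition}
\begin{proof}
We use disjoint unions of \emph{short} cycles of length $2(t-2)$ and \emph{long} cycles of length $2t$, all colored alternately red and blue. These graphs have $\pshort(t)$: a path with $t$ matching edges spans a long cycle, so $\{a_1,b_t\}$ is an edge. If $s<t$, one long cycle and $k=t$ suffice.

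For $s\ge t$, take $u:=(t-1)/2$ short cycles, $u-1$ long cycles, and $k:=u(t-2)=(u-1)t+1$. A PM that is red on $x$ short and $y$ long cycles has $x(t-2)+yt$ red edges. This number determines $x$ and $y$, as $\gcd(t,t-2)=1$ and $x<t$. The algorithm may turn the long cycles red one by one and reach $k-1$ red edges. The unique solution then differs from the current PM on every cycle, so it is at distance $2k-1>s$.
\end{proof}

\section{Path-Shortening implies Successful Local Search}\label{sec:proof}

Throughout this section, $G$ has the property $\pshort(t)$. After some preparation, we reduce Theorem~\ref{thm:main} to an \emph{improvement lemma}. We then show that many red edges in a symmetric difference yield many disjoint modifiers, and apply this once for each color.

\subsection{Some Preparation}\label{sec:prep}

Fix PMs $M$ and $N$, and let $D:=M\symdif N$. Give each edge $e$ of $G$ the \emph{weight}
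\[
w(e):=\begin{cases}-1&\text{if $e$ is red and $e\in N$,}\\ +1&\text{if $e$ is red and $e\notin N$,}\\ \phantom{+}0&\text{if $e$ is blue,}\end{cases}
\]
and extend $w$ additively to edge sets. If $Z$ is a vertex-disjoint union of $N$-alternating cycles, then $N\symdif Z$ is a PM and
\begin{equation}\label{eq:weight}
r(N\symdif Z)=r(N)+w(Z).
\end{equation}
Since all PMs have $n/2$ edges, \eqref{eq:weight} shows that exchanging the two colors negates $w(Z)$.

List the edges of $D$ cycle after cycle, going once around each cycle from an arbitrary start. An \emph{arc} is a nonempty block of consecutive entries of this list that belong to one cycle. A whole cycle counts as an arc, and arcs are \emph{disjoint} if they share no edge.

\begin{definition}
A \emph{modifier} on an arc $A$ is an $N$-alternating cycle $C$ of $G$ with $C\cap N\subseteq A$ and $C\cap M\ne\emptyset$. The arc is \emph{reducible} if it has a modifier with weight in $[-t,0]$.
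\end{definition}

For example, each cycle of $D$ is a modifier on itself.

\begin{observation}\label{obs:closer}
Choose one modifier on each of one or more pairwise disjoint arcs, and let $Z$ be their union. Then the modifiers are vertex-disjoint, and $|(N\symdif Z)\cap M|>|N\cap M|$.
\end{observation}
\begin{proof}
Two $N$-alternating cycles through a common vertex share its edge in $N$, which is impossible for modifiers on disjoint arcs. The set $Z$ contains an edge of $M$, but no edge of $M\cap N$, since $Z\cap N\subseteq D$.
\end{proof}

We also need a classical fact about zero sums (see~\cite{Lam,SST}). We include its standard proof.

\begin{lemma}\label{lem:zero}
Let $x,y\ge1$. Given $x$ integers in $[0,y]$ and $y$ integers in $[-x,0]$, some nonempty subfamily of them has sum $0$.
\end{lemma}
\begin{proof}
Start with the sum $0$. Repeatedly add an unused number, of the first kind if the current sum is nonpositive and of the second kind otherwise. The sum stays in $\{1-x,\dots,y\}$. This set has $x$ nonpositive and $y$ positive elements, so the required number is available as long as no sum has occurred twice. Hence some sum does occur twice, and the numbers added in between have sum $0$.
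\end{proof}

\subsection{The Improvement Lemma}

\begin{lemma}[Improvement lemma]\label{lem:improve}
Suppose that some PM has exactly $k$ red edges, and let $M$ be a PM with $r(M)<k$. Then some PM $N$ satisfies $r(M)<r(N)\le k$ and $\dist(M,N)\le64t^4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:improve}]
The running time was bounded in Section~\ref{sec:local}. Any PM that the algorithm returns has $k$ red edges, so it is correct on no-instances. On a yes-instance, $r(M)\le k$ holds initially and is preserved. By Lemmas~\ref{lem:improve} and~\ref{lem:enumerate}, every iteration succeeds until $r(M)=k$.
\end{proof}

\subsection[Pshort implies Many Modifiers]{$\pshort\Rightarrow$ Many Modifiers}

We keep the notation of Section~\ref{sec:prep}. The \emph{height} $h(e)$ of an edge $e\in D$ is the total weight of the list up to and including $e$. A \emph{$u$-staircase} in an arc $A$ is a sequence $e_1,\dots,e_u$ of distinct red edges of $A\cap N$, in list order, with $h(e_i)-h(e_{i+1})\in\{0,1\}$ for all $i<u$. The next lemma is our only use of the path-shortening property.

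\begin{lemma}\label{lem:stair}
An arc that contains a $t$-staircase is reducible.
\end{lemma}
\begin{proof}
The part of the arc from $e_1$ to $e_t$ has odd length, so it is not a whole cycle but an $N$-alternating path. Write $e_i=\{a_i,b_i\}$ in the order of this path. For $i<j$, the subpath $P_{i,j}$ from $a_i$ to $b_j$ begins and ends in $N$, contains an edge of $M$, and has weight $h(e_j)-h(e_i)-1$. Thus
\[
-(j-i+1)\le w(P_{i,j})\le-1.
\]
By $\pshort(t)$, we obtain a cycle $C$ by adding $\{a_i,b_j\}$ to some $P_{i,j}$, or by adding $\{a_{i_1},a_{i_3}\}$ and $\{b_{i_2},b_{i_4}\}$ to some $P_{i_1,i_2}\cup P_{i_3,i_4}$. The added edges are not in $N$, because $N$ matches each $a_i$ to $b_i$. So $C$ is a modifier on the arc, and each added edge has weight $0$ or $1$. There is one added edge per subpath, which gives $w(C)\le0$. The index ranges of the subpaths are disjoint subsets of $\{1,\dots,t\}$, which gives $w(C)\ge-t$.
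\end{proof}

Arcs without long staircases satisfy the affine bound announced in the introduction.

\begin{lemma}\label{lem:affine}
If an arc $A$ contains no $u$-staircase, where $u\ge1$, then
\[
w(A)>-u\qquad\text{and}\qquad r(A\cap N)\le u\,\bigl(w(A)+2u\bigr).
\]
\end{lemma}
\begin{proof}
Every block of consecutive edges of $A$ has weight greater than $-u$. Otherwise, the edges at which its running sum first reaches $-1,-2,\dots,-u$ would form a $u$-staircase. Now let $e\in A$, and apply this to the part of $A$ up to and including $e$, and to the part after $e$. If $h_0$ is the weight of the list before $A$, we get
\[
-u<h(e)-h_0<w(A)+u.
\]
So fewer than $w(A)+2u$ heights occur on $A$. Fewer than $u$ red edges of $A\cap N$ have any given height, as they form a staircase.
\end{proof}

\begin{lemma}\label{lem:many}
If $w(D)\le t$ and $r(D)>64t^4$, then there are $2t$ pairwise disjoint reducible arcs.
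\end{lemma}
\begin{proof}
Start with the partition of $D$ into its cycles. While some part contains a $2t$-staircase, cut that part into two arcs after the $t$-th edge of the staircase. In the end no part contains a $2t$-staircase, and every part is a whole cycle or contains a $t$-staircase. Let there be $p$ parts, $q$ of them reducible, and suppose that $q\le2t-1$.

A part that is not reducible contains no $t$-staircase, by Lemma~\ref{lem:stair}. So it is a whole cycle, and its weight exceeds $-t$ by Lemma~\ref{lem:affine}. Being a modifier on itself, it must have weight at least $1$. The reducible parts have weight at least $1-2t$, again by Lemma~\ref{lem:affine}. Therefore
\[
t\ge w(D)\ge(p-q)+q(1-2t)=p-2tq,
\]
and so $p\le t+2tq<4t^2$.

Summing Lemma~\ref{lem:affine} with $u=2t$ over all parts gives $r(D\cap N)\le2t\,(w(D)+4tp)$. Hence
\begin{equation}\label{eq:sum}
r(D)=2r(D\cap N)+w(D)\le16t^2p+4t^2+t\le16t^2(p+1).
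\end{equation}
This is at most $64t^4$, a contradiction.
\end{proof}

\subsection[Many Modifiers imply Improvement Lemma]{Many Modifiers $\Rightarrow$ Improvement Lemma}\label{sec:final}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Among the PMs $N$ with $r(M)<r(N)\le k$, choose one that maximizes $|N\cap M|$. Use the notation of Section~\ref{sec:prep} and put $d:=r(N)-r(M)>0$, so that $w(D)=-d$. By Observation~\ref{obs:closer}, equation~\eqref{eq:weight} and the choice of $N$,
\begin{equation}\label{eq:max}
\text{no nonempty family of modifiers on disjoint arcs has total weight in }(-d,0].
\end{equation}
Suppose that $\dist(M,N)>64t^4$, that is, both $r(D)$ and $b(D)$ exceed $64t^4$.

Lemma~\ref{lem:many} gives disjoint arcs $A_1,\dots,A_{2t}$, numbered in list order, each having a modifier with weight in $[-t,0]$. Applying~\eqref{eq:max} to one of these modifiers shows that $d\le t$.

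If we exchange the colors, $D$ has weight $d\le t$, so Lemma~\ref{lem:many} applies again. It gives disjoint arcs $A'_1,\dots,A'_{2t}$, numbered in the order of the same list, each having a modifier whose weight in the original coloring lies in $[0,t]$.

If $A_t$ ends no later than $A'_t$, then $A_1,\dots,A_t,A'_{t+1},\dots,A'_{2t}$ are pairwise disjoint. Otherwise $A'_1,\dots,A'_t,A_{t+1},\dots,A_{2t}$ are. Either way, we have $t$ modifiers with weights in $[-t,0]$ and $t$ modifiers with weights in $[0,t]$, all on disjoint arcs. By Lemma~\ref{lem:zero}, a nonempty subfamily has total weight $0$. This contradicts~\eqref{eq:max}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We proved the local search theorem by showing that an improving matching with the largest overlap always lies within the search radius. The smaller radius carries over to every graph class for which $\pshort$ is verified in~\cite{EHW}. For instance, $G(n,1/2)$ has $\pshort(O(\log n))$ with high probability, so Appendix~\ref{app:cubic} lowers the running time there from $n^{O(\log^{12}n)}$ to $n^{O(\log^3n)}$. We leave open where the best possible radius lies between $\Omega(t^2)$ and $O(t^3)$.

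\begin{thebibliography}{99}

\bibitem{Du} Y.~Du. Bipartite exact matching in P. Preprint, arXiv:2604.01571, 2026.

\bibitem{Edm} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards} 69B:125--130, 1965.

\bibitem{EHW} N.~El Maalouly, S.~Haslebacher and L.~Wulf. On the exact matching problem in dense graphs. In \emph{STACS 2024}, LIPIcs 289, 33:1--33:17. Full version: arXiv:2401.03924.

\bibitem{ES} N.~El Maalouly and R.~Steiner. Exact matching in graphs of bounded independence number. In \emph{MFCS 2022}, LIPIcs 241. Full version: arXiv:2202.11988.

\bibitem{ESW} N.~El Maalouly, R.~Steiner and L.~Wulf. Exact matching: correct parity and FPT parameterized by independence number. In \emph{ISAAC 2023}, LIPIcs 283, 28:1--28:18.

\bibitem{Goel} D.~Goel. Deterministic exact matching in subexponential time. Preprint, arXiv:2612.04427, 2026.

\bibitem{Kar} A.~V. Karzanov. Maximum matching of given weight in complete and complete bipartite graphs. \emph{Cybernetics} 23:8--13, 1987.

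\bibitem{Lam} J.-L. Lambert. Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire. \emph{C. R. Acad. Sci. Paris S\'er. I} 305:39--40, 1987.

\bibitem{MVV} K.~Mulmuley, U.~V. Vazirani and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7:105--113, 1987.

\bibitem{MY} H.~Murakami and Y.~Yamaguchi. An FPT algorithm for the exact matching problem and NP-hardness of related problems. arXiv:2405.02829, 2024.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. The complexity of restricted spanning tree problems. \emph{J. ACM} 29:285--309, 1982.

\bibitem{SST} M.~L. Sahs, P.~A. Sissokho and J.~N. Torf. A zero-sum theorem over $\mathbb{Z}$. \emph{Integers} 13, \#A70, 2013.

\bibitem{Wang} Y.~Wang. \emph{Exact Perfect Matching}. Master's thesis, ETH Z\"urich, 2023.

\end{thebibliography}

\appendix

\section{A Cubic Radius Suffices}\label{app:cubic}

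A second use of Lemma~\ref{lem:zero} reduces the number of parts in the proof of Lemma~\ref{lem:many} from $O(t^2)$ to $O(t)$.

\begin{proposition}
Lemma~\ref{lem:improve} and Theorem~\ref{thm:main} hold with $80t^3$ in place of $64t^4$.
\end{proposition}
\begin{proof}
By~\eqref{eq:max}, in both applications of Lemma~\ref{lem:many} in Section~\ref{sec:final}, no nonempty family of modifiers on disjoint arcs has total weight $0$. It therefore suffices to prove Lemma~\ref{lem:many} with the bound $80t^3$ under this extra assumption. Take the same partition, and suppose again that $q\le2t-1$. The $p-q$ parts that are not reducible are cycles of positive weight, and their total weight is at most $t+2tq<2t(q+1)$. So fewer than $2t$ of them have weight greater than $q$. Moreover, fewer than $t$ of them have weight at most $q$. This is clear if $q=0$. If $q\ge1$, then $t$ such cycles, together with a modifier with weight in $[-t,0]$ on each of the $q$ reducible parts, would contain a nonempty family of total weight $0$ by Lemma~\ref{lem:zero}. Hence $p<5t$, and~\eqref{eq:sum} gives $r(D)\le80t^3$.
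\end{proof}

\end{document}
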